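\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\FF{\mathbb F}
\DeclareMathOperator{\heit}{ht}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\con}{conv}\DeclareMathOperator{\ord}{ord}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Gorenstein polytopes with quadrinomial $h^*$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higashitani, Nill and Tsuchiya classified the Gorenstein polytopes of degree larger than two whose $h^*$-polynomials have three terms. We classify the Gorenstein polytopes of degree larger than three whose $h^*$-polynomials have four terms, and we recover their theorem as the case in which the two middle terms coincide. We also prove a structure theorem for arbitrarily many terms. If a Gorenstein polytope has $h^*$-polynomial $f(t^k)$ with $k\ge2$, and all prime factors of $k$ exceed $\deg f+1$, then up to lattice pyramids it arises by repetition of coordinates from a Gorenstein simplex with $h^*$-polynomial $f(t)$. The bound on the primes is optimal for $\deg f\ge2$.
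\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions and terminology}

Let $\Delta\subset\RR^d$ be a $d$-dimensional lattice polytope, considered up to affine isomorphisms of the lattice. Its {\em $h^*$-polynomial} is defined by
$$\sum_{j\ge0}\sharp(j\Delta\cap\ZZ^d)\,t^j=\frac{h^*_\Delta(t)}{(1-t)^{d+1}}.$$
The {\em degree} of $\Delta$ is $\deg h^*_\Delta$, and its {\em normalized volume} is $\vol(\Delta)=h^*_\Delta(1)$. The linear coefficient of $h^*_\Delta$ is $\sharp(\Delta\cap\ZZ^d)-d-1$, so $\Delta$ is a simplex when this coefficient vanishes. The {\em lattice pyramid} $\con(\Delta\times\{0\},e_{d+1})$ has the same $h^*$-polynomial as $\Delta$. It therefore suffices to classify polytopes that are not lattice pyramids.

The polytope $\Delta$ is {\em Gorenstein} if $h^*_\Delta$ is palindromic. A palindromic $h^*$-polynomial with three or four terms has the form
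$$Q_{k,l,m}(t)=1+\frac{m-2}{2}\,(t^k+t^l)+t^{k+l},\qquad 1\le k\le l,\quad m\ge3,$$
where $m$ is the normalized volume. It has three terms exactly when $k=l$.

\subsection{Background}

The following results are the closest to ours.

\begin{enumerate}
\item {\em Two or three terms.} Binomial $h^*$-polynomials were treated by Batyrev and Nill \cite{BN07} and by Batyrev and Hofscheier \cite{BH}. The polytopes with $h^*$-polynomial $Q_{k,k,m}$ were classified by Batyrev and Juny \cite{BJ} for $k=1$, and by Higashitani, Nill and Tsuchiya \cite[Theorem 3.1]{HNT} for $k\ge2$. In the latter case $m\le9k$, and a polytope that is not a lattice pyramid is determined by its dimension and its $h^*$-polynomial. Tsuchiya \cite{TsScott} recently proved the volume bound for non-palindromic trinomials that was conjectured in \cite{HNT}.

\item {\em Small degree.} Up to lattice pyramids, there are finitely many Gorenstein polytopes of each degree \cite{HNP}. Tsuchiya \cite{TsCodes} identified the non-pyramidal Gorenstein simplices of degree $s$ and dimension $2s-1$ with even self-complementary binary codes. He used this to complete the lists of Gorenstein simplices of degrees three and four.

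\item {\em Small volume.} Lattice polytopes of normalized volume at most four are classified in \cite{HT}. Gorenstein simplices whose normalized volume is a product of at most two primes are described in \cite{TsGroups}.

\item {\em Equally spaced terms.} The simplices with $h^*$-polynomial $1+t^k+\dots+t^{(v-1)k}$ were studied by Hibi, Tsuchiya and Yoshida \cite{HTY} and classified by Tsuchiya \cite{TsEqual}.
\end{enumerate}

\subsection{Classification of palindromic $h^*$-quadrinomials}

Our main result (Theorem~\ref{main}) classifies the lattice simplices with $h^*$-polynomial $Q_{k,l,m}$ for all $k\le l$ and all $m$. Its case $k=l\ge2$ is the main theorem of \cite{HNT}. The proof uses neither that theorem nor the classification of binomials. Polytopes other than simplices require $k=1$, and Theorem~\ref{nonsimplex} shows that up to lattice pyramids there are exactly eleven of them for each $l\ge3$. Together, the two theorems cover all palindromic quadrinomials of degree larger than three.

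Here are two consequences. For a function $\phi$ on $\FF_2^r$, write $\widehat\phi(v)=\sum_u\phi(u)(-1)^{\gen{u,v}}$. A function $\eps\colon\FF_2^r\to\{\pm1\}$ with $\eps(0)=1$ is called {\em $(k,l)$-admissible} if all values of
\begin{equation}\label{F}
F_\eps(v)=2^{1-r}\bigl(2k+(l-k)\widehat\eps(v)\bigr)
\end{equation}
are nonnegative integers.

\begin{Corollary}\label{coro}
Let $1\le k<l$ with $(k,l)\ne(1,2)$, and let $m\ge3$. There is a lattice polytope with $h^*$-polynomial $Q_{k,l,m}$ if and only if one of the following holds:
\begin{itemize}
\item $m=6$;
\item $l>2k$, and $m$ is a power of $2$ dividing $8k$;
\item $l=2k$, and $m$ is a power of $2$ dividing $16k$, or $m=2\cdot3^j$ divides $18k$, or
$$m\in\{4,8,10,12,16,18,20,24,30,32,36,40,42,48,50,54,64,72\};$$
\item $2l=3k$, and $m=2\cdot3^j$ divides $9k$;
\item $l<2k$, $m=2^{r+1}$, and there is a $(k,l)$-admissible function on $\FF_2^r$.
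\end{itemize}
\end{Corollary}

Every $\eps$ is admissible for a suitable pair $(k,l)$, so Boolean functions cannot be avoided in the classification. In particular, the uniqueness that holds for three terms fails for four.

\begin{Corollary}\label{many}
For each $r\ge1$, there are at least $2^{2^r-r^2-r-1}$ non-isomorphic lattice simplices of the same dimension that are not lattice pyramids and have $h^*$-polynomial $Q_{k,l,m}$, where $k=4^{r-1}$, $l=k+2^{r-1}$ and $m=2^{r+1}$.
\end{Corollary}

The method also applies when the number of terms is arbitrary. The {\em $k$-fold replica} of a lattice simplex is obtained by repeating each coordinate of its associated group $k$ times (see Section~\ref{groups}). This replaces $h^*(t)$ by $h^*(t^k)$.

\begin{Theorem}\label{replica}
Let $\Delta$ be a Gorenstein polytope that is not a lattice pyramid. Assume that $h^*_\Delta(t)=f(t^k)$, where $k\ge2$ and $\deg f=e\ge1$. Let $k_1$ be the largest divisor of $k$ that is coprime to $(e+1)!$. Then $\Delta$ is the $k_1$-fold replica of a Gorenstein simplex with $h^*$-polynomial $f(t^{k/k_1})$.
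\end{Theorem}

Thus, when $k$ is coprime to $(e+1)!$, these polytopes correspond bijectively to the non-pyramidal Gorenstein simplices of degree $e$. For $e=2$, the theorem explains why only binary and ternary codes appear in \cite{HNT}. For $e\ge2$, every prime $p\le e+1$ does give exceptions (Example~\ref{sharp}). Theorem~\ref{replica} is modelled on a theorem of Ward \cite{Ward}: a linear code whose weights share a divisor coprime to the characteristic is a replicated code. In our setting, $k_1$ need not be coprime to the order of the group.

\subsection{Future work}

One finite case of the four-term problem is not treated here, namely that of the Gorenstein polytopes of degree three other than simplices. For $l<2k$, we also have no closed formula for the largest $r$ for which a $(k,l)$-admissible function exists. This is an existence problem for binary two-weight codes.

For five or more terms we do not obtain a classification. The first step in \cite{HNT} and in this paper is to bound the exponent of the associated group. Proposition~\ref{exponent} gives such a bound for any number of terms. We expect the optimal bound to be the following.

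\begin{Conjecture}
Let $t_1=2$ and $t_{i+1}=t_i(t_i+1)$. If the $h^*$-polynomial of a Gorenstein simplex $\Delta$ has $r+1\ge2$ terms, then the group $\Lambda_\Delta$ has exponent at most $t_r$.
\end{Conjecture}

Theorem~\ref{main} confirms this for $r\le3$, where $t_3=42$.

\subsection{Organization of the paper}

Section~2 recalls the group of a simplex and proves three integrality lemmas. Section~3 contains the main theorem, its proof, and the proofs of the corollaries. Section~4 treats polytopes that are not simplices. Section~5 deals with arbitrarily many terms.

\section{The approach via characters}

\subsection{The group of a Gorenstein simplex}\label{groups}

We write $\{x\}\in[0,1)$ for the fractional part of $x$. For a lattice simplex $\Delta$ with vertices $v_0,\dots,v_d$, put
$$\Lambda_\Delta=\Bigl\{g\in(\QQ/\ZZ)^{d+1}:\sum_i\{g_i\}(v_i,1)\in\ZZ^{d+1}\Bigr\},\qquad \heit(g)=\sum_i\{g_i\}.$$

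\begin{Theorem}[{\cite[Section 2]{BH}}]\label{BH}
The map $\Delta\mapsto\Lambda_\Delta$ is a bijection between $d$-dimensional lattice simplices and finite subgroups of $(\QQ/\ZZ)^{d+1}$ with integral heights, taken up to permutation of the coordinates. One has $h^*_\Delta(t)=\sum_{g\in\Lambda_\Delta}t^{\heit(g)}$. The simplex $\Delta$ is a lattice pyramid if and only if some coordinate vanishes on $\Lambda_\Delta$.
\end{Theorem}

For a finite abelian group $G$, let $G^\vee=\operatorname{Hom}(G,\QQ/\ZZ)$, and let $G_p$ be its Sylow $p$-subgroup. Each coordinate of $\Lambda=\Lambda_\Delta$ is an element of $\Lambda^\vee$. Let $\mu(\chi)$ be the number of coordinates equal to $\chi$. We describe $\Delta$ by the abstract group $\Lambda$ together with the {\em multiplicities} $\mu$. The $k$-fold replica of $\Delta$ is given by $(\Lambda,k\mu)$.

The next criterion is well known.

\begin{Lemma}\label{gor}
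Let $\Delta$ be a lattice simplex that is not a lattice pyramid, and let $n_i$ be the order of the $i$-th coordinate in $\Lambda^\vee$. Then $\Delta$ is Gorenstein if and only if $w=(1/n_0,\dots,1/n_d)$ lies in $\Lambda$. In this case $\heit(g)+\heit(-w-g)=\deg\Delta$ for all $g\in\Lambda$.
\end{Lemma}

\begin{proof}
Put $s=\sum_i(1-1/n_i)$. The mean height on $\Lambda$ is $s/2$. All heights are at most $s$, and only $-w$ can have height $s$. If $h^*_\Delta$ is palindromic, then its degree is twice the mean height, so $-w\in\Lambda$. The other assertions follow from $\{g_i\}+\{-w_i-g_i\}=1-1/n_i$.
\end{proof}

Let $\Delta$ be such a Gorenstein simplex, of degree $s$. Let $z(g)$ be the number of zero coordinates of $g\in\Lambda$. Then
\begin{gather}
z(g)=d+1-\heit(g)-\heit(-g),\qquad d+1=\heit(w)+s,\label{zero}\\
\heit(g)-\heit(g-w)=\heit(w)-z(g).\label{step}
\end{gather}
On each coset of $\gen w$, the $i$-th coordinate takes its $n_i$ values equally often. Hence the mean height on each coset is $s/2$. The order of $w$ is the exponent of $\Lambda$, so $\gen w$ is a direct summand.

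\subsection{Divisible weights}

\begin{Definition}
Let $G$ be a finite abelian group and let $w\in G$. A character $\chi\in G^\vee$ is {\em normalized} if $\chi(w)=1/\ord(\chi)$. A {\em weight} on $(G,w)$ is a function $\nu\colon G^\vee\to\QQ_{\ge0}$ supported on nonzero normalized characters. We view $\nu$ as a measure of total mass $|\nu|$, and we write $\nu_n$ for its part on the characters of order $n$. Put
$$z_\nu(g)=\nu(\{\chi:\chi(g)=0\}).$$
We call $\nu$ {\em divisible} if $z_\nu$ takes integer values, and {\em integral} if $\nu$ takes integer values.
\end{Definition}

A normalized character is determined by its kernel. Suppose that all heights of a non-pyramidal Gorenstein simplex are multiples of $k$. Then $\mu/k$ is a divisible weight by \eqref{zero}, and it is integral exactly when the simplex is a $k$-fold replica. We therefore look for conditions under which divisible weights are integral.

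For a prime $p$ and an integer $q\ge1$ coprime to $p$, let $\nu^{p,q}$ be the image of the measure $\sum_{i\ge1}\nu_{p^iq}$ under the restriction map $G^\vee\to G_p^\vee$. Let $w_p$ be the component of $w$ in $G_p$.

\begin{Lemma}\label{sylow}
Let $\nu$ be a divisible weight. Then $|\nu_n|\in\ZZ$ for all $n$, and each $\nu^{p,q}$ is a divisible weight on $(G_p,qw_p)$.
\end{Lemma}

\begin{proof}
The first claim follows from $z_\nu(jw)=\sum_{n\mid j}|\nu_n|$ by M\"obius inversion. A normalized character of order $p^iq$ takes the value $1/p^i$ at $qw_p$, so $\nu^{p,q}$ is a weight. For $g\in G_p$ we have
$$z_\nu\bigl(g+q(w-w_p)\bigr)=\sum_{q'\mid q}\bigl(|\nu_{q'}|+z_{\nu^{p,q'}}(g)\bigr).$$
A second M\"obius inversion finishes the proof.
\end{proof}

\begin{Lemma}\label{separate}
Let $G$ be a $p$-group, let $\nu$ be a divisible weight, and let $n$ be the largest order of a character in its support.
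\begin{itemize}
\item[(a)] For each $g\in G$, the function $j\mapsto\{z_{\nu_n}(g+jw)\}$ has period $n/p$, and the sum of $n/p$ consecutive values is an integer.
\item[(b)] If $|\nu_n|<p$, then $\nu_n$ and $\nu-\nu_n$ are divisible.
\end{itemize}
\end{Lemma}

\begin{proof}
The function $j\mapsto z_{\nu-\nu_n}(g+jw)$ has period $n/p$. Its sum over this period is the integer $\sum_{n'<n}|\nu_{n'}|\,n/(pn')$. Since $z_\nu$ takes integer values, (a) follows. By (a), the fractional parts of $z_{\nu_n}(g+jw)$ for $0\le j<n$ add up to a multiple of $p$. The numbers themselves add up to $|\nu_n|$. This proves (b).
\end{proof}

For elementary abelian groups, part (c) of the next lemma is a dual form of a result on minihypers due to Hill and Ward \cite{HW} and to Landjev and Vandendriessche \cite{LV}. We prove it by the polynomial method that is customary in that area.

\begin{Lemma}\label{single}
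Let $\nu$ be a divisible weight with $\nu=\nu_n$. Then
\begin{equation}\label{fibre}
\nu(\{\chi:\chi(g)=a\})\in\ZZ\qquad\text{for all }g\in G,\ a\in\QQ/\ZZ.
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(a)] If $|\nu|=1$, then $\nu$ is a point mass.
\item[(b)] If $|\nu|=2$, then $\nu$ is integral, or it is uniformly distributed on a coset of an elementary abelian $2$-group $K\subset G^\vee$ with $\sharp K\ge4$.
\item[(c)] If $G$ is a $p$-group and $|\nu|<p$, then $\nu$ is integral.
\end{itemize}
\end{Lemma}

\begin{proof}
For $\chi$ in the support, $\chi(g)=j/n$ is equivalent to $\chi(g-jw)=0$. This gives \eqref{fibre}, and (a) follows. From now on we use only \eqref{fibre}, which is preserved by translations of $G^\vee$.

(b) After a translation, the support $X$ contains $0$. Put $K=\gen X$. If $g\in G$ does not vanish on $K$, then it takes exactly two values $0$ and $a_g$ on $X$, each on a set of mass one.

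Suppose that $2a_g\ne0$ for some $g$, and let $X_0,X_1$ be the two level sets of $g$. Assume that some $g'$ is not constant on one of them. As the level sets of $g'$ have mass one, $g'$ then takes both of its values on both $X_0$ and $X_1$. Thus $g+g'$ takes the values $0,a_{g'},a_g,a_g+a_{g'}$. At most two of these are distinct, so $a_g=a_{g'}$ and $2a_g=0$, a contradiction. Hence $X_0$ and $X_1$ are single points, and $\nu$ is integral.

Otherwise $2K=0$, and all nontrivial Fourier coefficients of $\nu$ on $K$ vanish. Then $\nu$ is uniform on $K$, and it is integral if $\sharp K\le2$.

(c) We use induction on the order of $A=G^\vee$, for arbitrary nonnegative functions of mass less than $p$ that satisfy \eqref{fibre}. The cyclic case is clear.

Let $A=\FF_p^2$. Every affine line $H=\{\lambda_H=0\}$ has integer mass. For $x\in A$, the integer $p\nu(x)=\sum_{H\ni x}\nu(H)-|\nu|$ is congruent modulo $p$ to the value at $x$ of the polynomial
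$$\Phi=\sum_H\nu(H)\,(1-\lambda_H^{p-1})-|\nu|\in\FF_p[X,Y].$$
Since $|\nu|<p$, each of the $p+1$ parallel classes contains a line $H$ of mass zero. The polynomial $\Phi$ vanishes at the $p$ points of $H$ and has degree less than $p$, so $\lambda_H$ divides it. Having $p+1$ non-proportional linear factors, $\Phi$ is zero. Thus $\nu(x)\in\ZZ$.

Any other non-cyclic $A$ contains a subgroup $E\cong\FF_p^2$. By induction, the image of $\nu$ on $A/C$ is integral for each $C\subset E$ of order $p$. So all lines in all cosets of $E$ have integer mass, and the previous paragraph applies to each coset.
\end{proof}

\section{The classification of lattice simplices with palindromic $h^*$-quadrinomials}

\subsection{The main result}

The equation $\sum_{i=0}^3 1/n_i=1$ has the following fourteen solutions in positive integers, up to order:
\begin{equation}\label{list}
\begin{gathered}
(4,4,4,4),\ (2,6,6,6),\ (3,3,6,6),\ (2,4,8,8),\ (2,5,5,10),\\
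(2,3,12,12),\ (2,4,6,12),\ (3,3,4,12),\ (3,4,4,6),\ (2,3,9,18),\\
(2,4,5,20),\ (2,3,8,24),\ (2,3,10,15),\ (2,3,7,42).
\end{gathered}
\end{equation}
In the theorem, elements of a product of two groups are written $(j,u)$, and $v$ runs over the second factor.

\begin{Theorem}\label{main}
Let $1\le k\le l$. Let $\Delta$ be a lattice simplex of normalized volume $m\ge3$ that is not a lattice pyramid. Then $h^*_\Delta=Q_{k,l,m}$ if and only if $\Lambda=\Lambda_\Delta$ and its multiplicities have one of the following forms.
\begin{itemize}
\item[(a)] $\Lambda=\ZZ/2\times\FF_2^r$ with $r\ge1$. The character $(j+\gen{u,v})/2$ has multiplicity $F_\eps(v)$, where $\eps$ is a $(k,l)$-admissible function on $\FF_2^r$.

\item[(b)] $\Lambda=\ZZ/4\times\FF_2^{r-1}$ with $r\ge1$. Here $\eps$ is a $(k,l)$-admissible function on $\FF_2\times\FF_2^{r-1}$ with $F_\eps(0,0)\ge c$, where $c=\frac12\sum_vF_\eps(1,v)\in\{k,l\}$. The character $j/4+\gen{u,v}/2$ has multiplicity $F_\eps(1,v)$. The character $(j+\gen{u,v})/2$ has multiplicity $F_\eps(0,v)$ for $v\ne0$, and $F_\eps(0,0)-c$ for $v=0$.

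\item[(c)] $\Lambda=\ZZ/6$. The multiplicities of $j/2$, $j/3$, $j/6$ are $(2l-k,k,k)$ or, if $l\le2k$, one of
$$(2k-l,\,l,\,l),\qquad(k,\,2k-l,\,2l-k),\qquad(l,\,2l-k,\,2k-l).$$

\item[(d)] $\Lambda=\ZZ/L\times\FF_3^r$ with $r\ge0$. The characters $j/2$, $j/3+\gen{u,v}/3$ and $j/6+\gen{u,v}/3$ have multiplicities $M_2$, $M_3/3^r$ and $M_6/3^r$, respectively. These must be integers, and the parameters are given by a row of the table
$$\begin{array}{c|c|ccc}
&L&M_2&M_3&M_6\\\hline
l=k&3&0&3k&0\\
l=2k&6&2k&3k&0\\
l=2k&6&k&0&3k\\
2l=3k&6&k/2&3k/2&3k/2
\end{array}$$

\item[(e)] $l=2k$, and $\Delta$ is the $k$-fold replica of a simplex whose group $\Lambda_0$ satisfies
$$(1/n_i)_i\in\Lambda_0\subset\Bigl\{g\in\prod_i\tfrac1{n_i}\ZZ/\ZZ:\sum_ig_i=0\Bigr\},$$
where $(n_i)$ is $(2,2,2,3,6)$ or appears in \eqref{list}.
\end{itemize}
\end{Theorem}

The cases overlap for small groups.

\begin{Example}
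Let $k=l$. Then $F_\eps$ is the constant $4k/2^r$. Case (a) and the first row of (d) give the simplices of exponents $2$ and $3$ in \cite[Theorem 3.1]{HNT}. In (b), the inequality $4k/2^r\ge k$ leaves $m=4$ and $m=8$. In (c), the four triples coincide. These are the remaining three simplices of that theorem.
\end{Example}

\begin{Example}
The last row of (d), with $k=2$ and $r=1$, gives the group generated by the rows of
$$\begin{pmatrix}
\frac12&\frac13&\frac13&\frac13&\frac16&\frac16&\frac16\\[2pt]
0&0&\frac13&\frac23&0&\frac13&\frac23
\end{pmatrix}.$$
Its simplex has dimension six and $h^*$-polynomial $1+8t^2+8t^3+t^5$.
\end{Example}

\begin{Example}
For four terms, the volume is no longer bounded linearly in the degree. Let $q\ge2$ be a power of $2$. A hyperoval is a set of $q+2$ points in the projective plane over $\FF_q$ that meets each line in $0$ or $2$ points; see \cite{CK} for the associated two-weight code. Define $F$ on $\FF_q^3$ to be $1$ on the nonzero vectors over a hyperoval, $2$ at the origin, and $0$ elsewhere. Then $\widehat F(0)=q^2+q$, and $\widehat F(u)=\pm q$ for $u\ne0$. By \eqref{flat} below, this is an instance of (a) with degree $(q^2+q)/2$ and volume $2q^3$.
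\end{Example}

\subsection{Preliminary results}

Put $s=k+l$ and $\delta=l-k$. By Lemma~\ref{gor}, we have $h^*_\Delta=Q_{k,l,m}$ if and only if $w\in\Lambda$ and
\begin{equation}\label{cond}
\heit(-w)=s,\qquad\heit(g)\in\{k,l\}\quad\text{for all }g\ne0,-w.
\end{equation}
In (a)--(d), all listed characters are normalized with respect to $w=(1,0)$. So for sufficiency we only need to check \eqref{cond}, which also shows that these characters separate the elements of $\Lambda$. In (e), the group $\Lambda_0$ belongs to a Gorenstein simplex of degree three, so \eqref{cond} holds for its replica.

For necessity we assume \eqref{cond}. Let $L$ be the order of $w$.

\begin{Lemma}\label{key}
Suppose that some $g\ne\pm w$ has no zero coordinate. Then $l=2k$, $\heit(w)=k$, and $\nu=\mu/k$ is a divisible weight of mass four with $z_\nu(g')\le2$ for all $g'\ne0$. Listing each $n$ exactly $|\nu_n|$ times gives a quadruple in \eqref{list}, which we call the {\em type} of $\Delta$.
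\end{Lemma}

\begin{proof}
Neither $g$ nor $g-w$ lies in $\{0,-w\}$. By \eqref{step}, their heights differ by $\heit(w)>0$, so $\heit(w)=\delta<l$. Hence $\heit(w)=k=\delta$. The other claims follow from \eqref{zero}, Lemma~\ref{sylow}, and $\sum_n|\nu_n|/n=\heit(w)/k=1$.
\end{proof}

In this situation, $\Delta$ belongs to case (e) as soon as $\nu$ is integral. We now prove Theorem~\ref{main} by distinguishing the values of $L$.

\subsection{The cases $L=2$ and $L=3$}

Let $L=2$. Write $\Lambda=\gen w\times\FF_2^r$, and let $F(v)$ be the multiplicity of $(j+\gen{u,v})/2$. Then $\heit(j,u)=\frac14\bigl(\widehat F(0)-(-1)^j\widehat F(u)\bigr)$. So \eqref{cond} says that
\begin{equation}\label{flat}
\widehat F(0)=2s,\qquad\widehat F(u)=2\delta\,\eps(u)\quad(u\ne0)
\end{equation}
for some signs $\eps(u)$. Setting $\eps(0)=1$, Fourier inversion shows that \eqref{flat} is equivalent to $F=F_\eps$. This gives (a) in both directions. The computation is a form of the duality between point sets and two-weight codes; compare \cite{BvE}.

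Let $L=3$, and write $\Lambda=\gen w\times\FF_3^r$. Then $s=2\heit(w)$ with $\heit(w)\in\{k,l\}$, so $k=l$ and $d+1=3k$. By \eqref{zero}, $z(j,u)=k$ whenever $u\ne0$. Thus parallel hyperplanes of $\FF_3^r$ have equal total multiplicity, and the multiplicities are constant by Fourier inversion. This is the first row of (d). Conversely, in that row $\heit(j,0)=jk$ for $j=0,1,2$, and $\heit(j,u)=k$ for $u\ne0$.

\subsection{The case $L=4$}

\noindent{\em The case $2\Lambda=\gen{2w}$.}
Here $\Lambda=\gen w\times\FF_2^{r-1}$, and the nonzero normalized characters are those listed in (b). The number of coordinates of order four is $2c$, where $c=\heit(2w)$. Define $F\colon\FF_2\times\FF_2^{r-1}\to\ZZ_{\ge0}$ from the multiplicities by the rule in (b). For $j=j_0+2j_1$ with $j_0,j_1\in\{0,1\}$, we have
$$\Bigl\{\frac j4+\frac{\gen{u,v}}2\Bigr\}=\frac{j_0}4+\Bigl\{\frac{j_1+\gen{u,v}}2\Bigr\}.$$
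The terms $j_0/4$ add up to $c\{j/2\}$. Hence $\heit(j,u)$ is the height of $(j_0,(j_0+j_1,u))$ in the group $\ZZ/2\times\FF_2^r$ with multiplicities $F$. This bijection preserves $0$ and $-w$. So \eqref{cond} is again equivalent to \eqref{flat}, which gives (b) in both directions.

\medskip\noindent{\em The case $2\Lambda\ne\gen{2w}$.}
If $2g\notin\gen{2w}$, then Lemma~\ref{key} applies to $2g+w$. The type is $(4,4,4,4)$. We show that $\nu$ is integral.

For $g\notin\gen w$, let $y_i$ be the $\nu$-mass of $\{\chi:\chi(g)=i/4\}$. These are integers between $0$ and $2$ with sum $4$. Since $k$ divides $\heit(g)$, we also have $y_1+2y_2+3y_3\equiv0\pmod4$. Up to rotation, $(y_0,\dots,y_3)$ is therefore $(2,0,2,0)$ or $(2,1,0,1)$. The first pattern occurs exactly when $2g\in\gen{2w}$.

Put $S(g)=\sum_\chi\nu(\chi)e^{2\pi i\chi(g)}$. Then $|S(g)|=4$ on $\gen w$, $|S(g)|=2$ if $2g\notin\gen{2w}$, and $S(g)=0$ otherwise. Write $\Lambda\cong(\ZZ/4)^\alpha\times(\ZZ/2)^{\rho-\alpha}$, where $\alpha\ge2$. Parseval's identity gives
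\begin{equation}\label{pars}
\sum_\chi\nu(\chi)^2=2^{6-\rho-\alpha}+4(1-2^{1-\alpha})>2.
\end{equation}
On the $2$-torsion subgroup $\Lambda[2]$, the function $S$ vanishes outside $\gen{2w}$. So the image of $\nu$ on $\Lambda[2]^\vee$ is uniform on the $2^{\rho-1}$ characters that do not vanish at $2w$. Hence $\nu\le2^{3-\rho}$ and $\sum\nu(\chi)^2\le2^{5-\rho}$. By \eqref{pars}, $\rho\le3$.

If $\rho=3$, then $\nu\le1$, and \eqref{pars} gives $\sum\nu(\chi)^2=4=|\nu|$ for both $\alpha=2$ and $\alpha=3$. Thus $\nu$ is integral. If $\rho=2$, then $\Lambda=\gen{w,g}$ for some $g$, and the nonzero values of $\nu$ are among the integers $y_i$.

\subsection{The case $L=6$}

Put $M_n=|\mu_n|$ and $h_j=\heit(jw)$. We have $h_2=s-h_3$, $h_4=s-h_1$, $z(2w)=M_2$ and $z(3w)=M_3$. So \eqref{zero} gives
$$(M_2,M_3,M_6)=(2h_1+h_3-s,\ h_1-2h_3+s,\ h_3-2h_1+s).$$
The four choices of $h_1,h_3\in\{k,l\}$ yield the four triples in (c). Conversely, each triple gives back these heights. This settles the case $\Lambda=\gen w$.

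The last three rows of (d) are special cases of these triples. In these rows, an element $(j,u)$ with $u\ne0$ has height $(M_3+M_6)/3=k$ for even $j$, and $k+M_2/2+M_6/6=l$ for odd $j$. Hence they satisfy \eqref{cond}. It remains to prove necessity when $\Lambda=\Lambda_2\times\Lambda_3$ is not cyclic.

\medskip\noindent{\em The case $\Lambda_3\ne\gen{2w}$.}
For $g\in\Lambda_3$, let $y(g)$ be the number of coordinates of order six at which $g$ equals $2/3$. Then
\begin{equation}\label{carry}
\heit(g+3w)-\heit(g)=h_3-y(g).
\end{equation}
The sum of \eqref{carry} over a coset of $\gen{2w}$ is
$$E=3h_3-M_6=2(h_1+h_3)-s.$$
It is positive, because $h_3=(M_2+M_6)/2>0$. For $g\notin\gen{2w}$, the six heights on $g+\gen w$ lie in $\{k,l\}$ and have mean $s/2$. So $\delta>0$, exactly three of them equal $l$, and $E\in\{\delta,3\delta\}$. This leaves the following possibilities.
\begin{itemize}
\item If $h_1=h_3=l$, then $E=3l-k>3\delta$, which is impossible.
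\item If $\{h_1,h_3\}=\{k,l\}$, then $E=s>\delta$. Thus $E=3\delta$ and $l=2k$, and the triple is $(2k,3k,0)$ or $(k,0,3k)$.
\item If $h_1=h_3=k$, then $E=3k-l$. For $E=3\delta$ we get $2l=3k$ and the triple $(k/2,3k/2,3k/2)$. For $E=\delta$ we get $l=2k$ and the triple $(0,2k,2k)$.
\end{itemize}

Assume in addition that $\Lambda_2=\gen{3w}$. Then a normalized character of given order is determined by its restriction to $\Lambda_3$.

If $E=3\delta$, then $\heit(g)=k$, $y(g)=h_3-\delta$ and $z(g)=d+1-2k$ for all $g\in\Lambda_3\setminus\gen{2w}$. Since $y$ is constant on $g+\gen{2w}$, the coordinates of order six take the values $0,\frac13,\frac23$ equally often at $g$. Since $z$ is constant there too, the same holds for the coordinates of order three. Fourier inversion shows that we are in case (d).

If $E=\delta$, put $\nu=\mu/k$. The weights $\nu^{3,1}$ and $\nu^{3,2}$ have mass two, so they are integral by Lemmas~\ref{sylow} and~\ref{single}(c). This is case (e) for $(3,3,6,6)$.

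\medskip\noindent{\em The case $\Lambda_2\ne\gen{3w}$.}
Let $u\in\Lambda_2\setminus\gen{3w}$. No carry occurs in the sum $u+2w$, so $\heit(u+2w)=\heit(u)+h_2$. This forces $\heit(u)=h_2=k$ and $h_3=l=2k$. The triple is $(3k,k,k)$ or $(k,0,3k)$. We show that the divisible weight $\nu=\mu/k$ is integral, which gives (e) for $(2,2,2,3,6)$ or $(2,6,6,6)$.

Let $\sharp\Lambda_2=2^{\alpha+1}$. The measure $\nu^{2,1}+\nu^{2,3}$ has mass four, and half of it vanishes at each $u$ as above. Hence it is uniform on the affine space of the $2^\alpha$ characters $\psi\in\Lambda_2^\vee$ with $\psi(3w)=1/2$. One of the two summands has mass one, so it is a point mass at some $\psi_0$ by Lemmas~\ref{sylow} and~\ref{single}(a). It follows that $\alpha\le2$ and that both summands are integral.

For the triple $(3k,k,k)$ we have $h_1=h_3=l$, so $\Lambda_3=\gen{2w}$ by the list above. Then a normalized character of given order is determined by its restriction to $\Lambda_2$, and $\nu$ is integral.

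For the triple $(k,0,3k)$, the weight $\nu_2$ is a point mass, so $\nu_6$ is divisible. Let $\psi$ lie in the support of $\nu^{2,3}$. Some $u\in\Lambda_2$ distinguishes $\psi$ from all other points of this support. This is clear for $\alpha=1$. For $\alpha=2$, the support is an affine plane over $\FF_2$ with $\psi_0$ removed, and we choose $u$ with level set $\{\psi,\psi_0\}$. Now apply \eqref{fibre} to $\nu_6$ and $u+g$ for $g\in\Lambda_3$. It shows that the part of $\nu_6$ lying over $\psi$ is a divisible weight on $(\Lambda_3,2w)$. Its mass is at most two, so it is integral by Lemma~\ref{single}(c).

\subsection{The case $L\notin\{2,3,4,6\}$}

There is an integer $j\not\equiv\pm1\pmod L$ coprime to $L$, and Lemma~\ref{key} applies to $jw$. (This choice of $j$ is the one made in the proof of the order bound in \cite{HNT}.) The type is one of the last eleven quadruples in \eqref{list}. We first show that $\nu_n$ is a point mass whenever $|\nu_n|=1$.

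\medskip\noindent{\em Types other than $(2,4,8,8)$.}
Inspection of \eqref{list} shows that $|\nu^{p,q}|\le2$ for all $p$ and $q$. Let $|\nu_n|=1$, and write $n=p^iq$ with $i\ge1$ and $p\nmid q$. Then $\nu^{p,q}$ involves one or two orders, each with mass one. By Lemmas~\ref{sylow}, \ref{separate}(b) and~\ref{single}(a), the image of $\nu_n$ on $\Lambda_p^\vee$ is a point mass. This holds for all $p\mid n$, so $\nu_n$ is a point mass.

\medskip\noindent{\em The type $(2,4,8,8)$.}
On each coset of $\gen w$, the heights are multiples of $k$ with mean $3k/2$, so they are not constant. By \eqref{step}, the coset contains an element without zero coordinates. All coordinates of order two agree at this element, and hence on the whole coset. Thus $\nu_2$ is a point mass.

Suppose that $\tau=z_{\nu_8}(g)\notin\ZZ$ for some $g$. Then $z_{\nu_4}(g)>0$. Also $z_\nu(4g)\ge2+\tau>2$, so $4g=0$. By Lemma~\ref{separate}(a), the fractional parts of the eight numbers $z_{\nu_8}(g+jw)$ have period four and add up to at least $2=|\nu_8|$. So these numbers equal their fractional parts. Therefore $0<\tau<1$ and
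$$z_{\nu_8}(2g)=2\tau,\qquad z_{\nu_8}(2g+4w)=2-2\tau.$$
In particular, neither $2g$ nor $2g+4w$ is zero. But
$$z_\nu(2g)+z_\nu(2g+4w)\ge2+2z_{\nu_4}(g)+2>4,$$
which contradicts Lemma~\ref{key}. So $\nu_8$ is divisible. Then $\nu_4$ is divisible as well, and hence it is a point mass.

\medskip\noindent{\em Conclusion.}
If the four entries of the type are distinct, then $\nu$ is integral. Otherwise, $\nu$ consists of two unit point masses, at $\chi_1$ and $\chi_2$ say, and a divisible weight $\nu_n$ of mass two. Suppose that $\nu_n$ is not integral. Then it is uniform on a coset $\chi_0+K$ as in Lemma~\ref{single}(b). Put $\theta=2\chi_0+\chi_1+\chi_2$. Modulo $\ZZ$, the integer $\heit(g)/k$ equals $\theta(g)$ if $K$ vanishes at $g$, and $\theta(g)+1/2$ otherwise. So $\theta$ has order two, and its kernel is the annihilator of $K$. This contradicts $\sharp K\ge4$.

Thus $\nu$ is integral and we are in case (e). The proof of Theorem~\ref{main} is complete.\qed

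\subsection{Admissible functions and the proofs of the corollaries}

For $l\ge2k$, the functions in (a) and (b) can be listed. We call $\eps$ {\em linear} if it is a homomorphism. The case $l=2k$ below is related to the classification in \cite{KK} of divisible codes spanned by words of minimum weight. We give a direct argument.

\begin{Proposition}\label{boolean}
Let $\eps\colon\FF_2^r\to\{\pm1\}$ satisfy $\eps(0)=1$, where $r\ge1$.
\begin{itemize}
\item[(a)] For $l>2k$, the function $\eps$ is $(k,l)$-admissible if and only if it is linear and $2^r\mid4k$.
\item[(b)] The function $\eps$ is $(k,2k)$-admissible if and only if one of the following holds: it is linear and $2^r\mid4k$; it differs from a linear function at exactly one point and $2^r\mid8k$; or $r=4$ and $F_\eps$ defines the $k$-fold replica of $\con(0,2e_1,\dots,2e_5)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Put $n=2^r$. The values of $\widehat\eps$ are even, with $\sum\widehat\eps=n$ and $\sum\widehat\eps^{\,2}=n^2$. Multiplying $\eps$ by a linear function translates $F_\eps$. So we may assume that $\widehat\eps$ is maximal at $0$. Then $\widehat\eps(0)=n-2\sigma$, where $\sigma$ is the size of $U=\eps^{-1}(-1)$.

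If $\sigma=0$, then $F_\eps=4k/n+2\delta\,\mathbf 1_{v=0}$. If $U=\{u_0\}$ and $l=2k$, then $F_\eps=(8k/n)\mathbf 1_{\gen{u_0,v}=1}+2k\,\mathbf 1_{v=0}$. This gives the divisibility conditions.

Let $\eps$ be admissible, so that $\widehat\eps\ge-2k/\delta$. If $l>2k$, then $\widehat\eps\ge0$. Hence $n^2\le n\,\widehat\eps(0)$ and $\sigma=0$.

Now let $l=2k$ and $\sigma\ge2$. Then
\begin{equation}\label{upper}
0\le\sum_v(\widehat\eps(v)+2)(\widehat\eps(0)-\widehat\eps(v))=2n(n-3\sigma-1).
\end{equation}
For $v\ne0$ put $x_v=\widehat{\mathbf 1_U}(v)=-\widehat\eps(v)/2\le1$. Orthogonality gives $\sum x_v=-\sigma$, $\sum x_v^2=\sigma(n-\sigma)$ and $\sum x_v^3\ge-\sigma^3$. The Cauchy--Schwarz inequality with weights $1-x_v$ yields
$$\sigma^2(n-\sigma+1)^2\le(n+\sigma-1)\,\sigma\,(n-\sigma+\sigma^2).$$
This simplifies to $(\sigma-1)\,n\,(n-3\sigma-1)\le0$. Hence $n=3\sigma+1$, so $n\ge16$ and equality holds in \eqref{upper}.

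It follows that the only nonzero value of $F_\eps/k$ is $\gamma=2(n+8)/(3n)\in(2/3,1]$. An element of height $k$ has $2k$ nonzero coordinates, so $2/\gamma\in\ZZ$. Thus $\gamma=1$ and $n=16$. Then $F_\eps/k$ defines a subgroup of order $32$ of $(\frac12\ZZ/\ZZ)^6$ with integral heights. This is the group of $\con(0,2e_1,\dots,2e_5)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
For simplices we combine Theorem~\ref{main} with Proposition~\ref{boolean}. Each polynomial arising in case (b) also arises in case (a). In case (e), the possible volumes are the multiples of $L=\operatorname{lcm}(n_i)$ that divide $\prod_in_i/L$. These are $6$ and the numbers displayed in the corollary. By Theorem~\ref{nonsimplex} below, the other polytopes have $k=1$, $l\ge3$ and $m\in\{4,6,8\}$, and these parameters are already listed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{many}]
Here $F_\eps=2^r+\widehat\eps$, so all $2^{2^r-1}$ functions $\eps$ are admissible. They give distinct multiplicities in Theorem~\ref{main}(a), in dimension $2(k+l)-1$. An isomorphism between two of these simplices fixes $w$, so it induces an affine bijection of $\FF_2^r$ that matches the multiplicities. There are at most $2^{r^2+r}$ affine bijections.
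\end{proof}

\section{The classification of the remaining lattice polytopes}

\subsection{The result}

For integers $b_1,\dots,b_d\ge0$, not all zero, the {\em Lawrence prism} with these heights is
$$P(b)=\con(e_i,\ e_i+b_ie_{d+1}:1\le i\le d)\subset\RR^{d+1}.$$
With respect to $\ZZ^{d+1}$, its $h^*$-polynomial is $1+(\sum_ib_i-1)t$.

\begin{Theorem}\label{nonsimplex}
Let $l\ge3$ and $a\ge1$. Let $\Delta$ be a $d$-dimensional lattice polytope that is neither a simplex nor a lattice pyramid. Then $h^*_\Delta=1+at+at^l+t^{l+1}$ if and only if $\Delta$ is a prism $P(b)$, taken with respect to a lattice $\ZZ^{d+1}+\ZZ(c_1,\dots,c_d,\tau)$, such that:
\begin{itemize}
\item at least two $b_i$ are positive, and $\sum_ib_i=a+1$;
\item all $c_i$ lie in $\{\frac12,1\}$, exactly $2l$ of them equal $\frac12$, and $c_i=\frac12$ whenever $b_i=0$;
\item $(\sum_ib_ic_i,\tau)$ is one of $(1,\frac12)$, $(\frac32,\frac12)$, $(2,1)$.
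\end{itemize}
For each $l$ there are exactly eleven such polytopes. Their positive heights, with a bar indicating $c_i=1$, are
\begin{gather*}
(1,1),\ (1,\bar1),\ (\bar1,\bar1),\qquad(2,1),\ (2,\bar1),\ (1,1,1),\ (1,1,\bar1),\\
(3,1),\ (2,2),\ (2,1,1),\ (1,1,1,1).
\end{gather*}
\end{Theorem}

The first three have volume four and are covered by \cite{HT}.

\subsection{Proof of Theorem~\ref{nonsimplex}}

Place $\Delta$ at height one in a lattice $N$ of rank $d+1$, and let $C$ be the cone over it. Let $N_0\subset N$ be generated by the lattice points of $\Delta$, and let $\Delta_0$ denote $\Delta$ with respect to $N_0$. We use three known facts.
\begin{enumerate}
\item One has $h^*_{\Delta_0}\le h^*_\Delta$ coefficientwise, with equal linear coefficients. All coefficients of $h^*_{\Delta_0}$ up to its degree are positive \cite{HKN}.
\item A lattice polytope of degree one that is not a simplex is a Lawrence prism \cite{BN07}.
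\item The polytope $\Delta$ is Gorenstein if and only if all primitive inner facet normals of $C$ take the value $1$ at some $c\in N$. The height of $c$ is then $d+1-\deg\Delta$; see \cite{BN08}.
\end{enumerate}

Let $h^*_\Delta=1+at+at^l+t^{l+1}$. Its quadratic coefficient vanishes, so (1) gives $h^*_{\Delta_0}=1+at$. Comparing volumes, we get $[N:N_0]=2$. By (2), we may assume that $N_0=\ZZ^{d+1}$ and $\Delta_0=P(b)$, with at least two positive heights. The height function is $x_1+\dots+x_d$, and the $N_0$-primitive facet normals of $C$ are
$$x_1,\ \dots,\ x_d,\qquad x_{d+1},\qquad\sum_{i\le d}b_ix_i-x_{d+1}.$$
For each such $\lambda$, the $N$-primitive normal is $\lambda$ or $2\lambda$. Hence the point $c=(c_1,\dots,c_d,\tau)$ from (3) satisfies $\lambda(c)\in\{\frac12,1\}$ for all $\lambda$. If $c$ were in $N_0$, then (3) would give $\deg\Delta_0=\deg\Delta$. So $N=N_0+\ZZ c$. The last two normals show that $\sum_ib_ic_i\in\{1,\frac32,2\}$. After applying the symmetry of $P(b)$ that exchanges them, if necessary, $\tau$ is as stated.

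Conversely, let $c\notin N_0$ be any point of integral height with all $\lambda(c)\in\{\frac12,1\}$, and put $N=N_0+\ZZ c$. For $x\in c+N_0$, the inequality $\lambda(x)\ge0$ is equivalent to $\lambda(x+c)\ge1$. So $x\mapsto x+c$ maps $C\cap(c+N_0)$ bijectively onto the set of interior points of $C$ in $N_0$. Ehrhart reciprocity gives
$$h^*_\Delta(t)=1+at+t^{\,d-\sum_ic_i}(a+t).$$
The exponent $d-\sum_ic_i$ is half the number of indices with $c_i=\frac12$. This yields the condition involving $l$.

Since two heights are positive, the only vertices that are apexes of $P(b)$ are the $e_i$ with $b_i=0$. Such a vertex has lattice distance $1/c_i$ from the opposite facet. So $\Delta$ is a lattice pyramid exactly when $b_i=0$ and $c_i=1$ for some $i$.

Finally, the inequality $\sum_ib_ic_i\le2$ has the eleven listed solutions. Each is completed uniquely by zero heights, and $d$ is $2l$ plus the number of bars. The resulting polytopes are distinguished by their volume, dimension, number of vertices and longest edge.\qed

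\section{Gorenstein polytopes with arbitrarily many terms}

\subsection{Proof of Theorem~\ref{replica}}

Since $k\ge2$, the polytope $\Delta$ is a simplex, and $\nu=\mu/k$ is a divisible weight on $(\Lambda,w)$. Fix a prime $p>e+1$. Let $\ZZ_{(p)}$ be the ring of rational numbers with denominator coprime to $p$. It suffices to show that $\nu$ takes values in $\ZZ_{(p)}$. Indeed, $k_1$ then divides all multiplicities, and $(\Lambda,\mu/k_1)$ defines the required simplex.

A coordinate whose order is divisible by $p$ contributes at least $1-1/p$ to $\heit(-w)=ek$. Therefore
$$\sum_q|\nu^{p,q}|\le\frac{ep}{p-1}<p.$$
By Lemma~\ref{sylow}, repeated use of Lemma~\ref{separate}(b), and Lemma~\ref{single}(c), every $\nu^{p,q}$ is integral. So the characters in the support of $\nu$ have fewer than $p$ distinct nonzero restrictions to $\Lambda_p$.

Let $K\subset\Lambda$ be a subgroup, and write $K=K_p\times K'$. A $p$-group is not the union of fewer than $p$ proper subgroups. Hence there is $g\in K_p$ such that, for $\chi$ in the support, $\chi(g)=0$ implies $\chi(K_p)=0$. Grouping the elements of $K'$ by the cyclic subgroup $Z$ that they generate, we obtain
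$$\sharp K'\cdot\mathbf 1_{\chi(K')=0}=\sum_{y\in K'}e^{2\pi i\chi(y)}=\sum_{Z}\sum_{Z'\subset Z}\operatorname{Mob}([Z:Z'])\,\sharp Z'\cdot\mathbf 1_{\chi(Z')=0},$$
where $\operatorname{Mob}$ is the M\"obius function. Multiply by $\nu(\chi)\mathbf 1_{\chi(g)=0}$ and sum over $\chi$. If $y$ generates $Z'$, then $g$ and $y$ have coprime orders, so $\chi(g)=\chi(y)=0$ is equivalent to $\chi(g+y)=0$. The right-hand side thus becomes an integer combination of the integers $z_\nu(g+y)$. Hence
$$\nu(\{\chi:\chi(K)=0\})\in\frac1{\sharp K'}\ZZ\subset\ZZ_{(p)}.$$

Now take $K=\ker\chi$ for a character $\chi$ in the support. Every other normalized character vanishing on $K$ has a strictly larger kernel. By induction on the order of $\chi$, we conclude that $\nu(\chi)\in\ZZ_{(p)}$.\qed

\begin{Example}\label{sharp}
Let $e\ge2$, let $p\le e+1$ be a prime, and let $k=p^a$ with $a\ge1$. Put $r=a+1$ and $e_0=p-1$ if $p$ is odd, and put $r=a+2$ and $e_0=2$ if $p=2$. On $\ZZ/p\times\FF_p^r$, take each character $(j+\gen{u,v})/p$ once; this is the first-order Reed--Muller code. The heights are $jp^{r-1}$ for $0\le j<p$, and $(p-1)p^{r-1}/2$. They are multiples of $k$, with maximum $e_0k$. If $e_0<e$, take the direct product with the group generated by $(\frac12,\dots,\frac12)$ in $2k(e-e_0)$ new coordinates.

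The result is a Gorenstein simplex with $h^*$-polynomial $f(t^k)$, where $\deg f=e$. It has characters of multiplicity one, so it is not a proper replica.
\end{Example}

\subsection{A bound on the exponent}

\begin{Proposition}\label{exponent}
If the $h^*$-polynomial of a Gorenstein simplex $\Delta$ has $r$ terms, then $\Lambda_\Delta$ has exponent at most $r^{2^{r(r+1)/2}}$.
\end{Proposition}

\begin{proof}
We may assume that $r\ge2$ and that $\Delta$ is not a lattice pyramid. Put $L_0=1$. As long as $L_iw\ne0$, let $n$ be the smallest order of a coordinate that does not divide $L_i$, and put $L_{i+1}=\operatorname{lcm}(L_i,n)$. The heights $\heit(jL_iw)$ increase strictly for $0\le j<n/L_i$, so $n\le rL_i$. Thus $rL_{i+1}\le(rL_i)^2$, and hence $L_i\le r^{2^i}$.

The numbers $z(L_iw)$ increase strictly with $i$. By \eqref{zero}, the function $z$ takes at most $r(r+1)/2$ values. So $L_iw=0$ for some $i<r(r+1)/2$.
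\end{proof}

\end{document}
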